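\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm, headsep=0.7cm, footskip=1cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\rH}{\operatorname{H}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}

\setenumerate{label=(\alph*)}

\title[Orientations of relatively exact Lagrangians]{Orientations of relatively exact Lagrangians \\ without Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

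\begin{document}

\begin{abstract}
J.~Smith proved that a Hamiltonian diffeomorphism cannot map a closed, oriented, relatively exact Lagrangian to itself with the opposite orientation. We deduce this from the non-compactness of a single one-dimensional moduli space of discs. The argument needs no Floer cohomology, no product structures and no gluing.
\end{abstract}

\maketitle

Let $(X, \omega)$ be a connected symplectic manifold of dimension $2n$, either compact or well-behaved at infinity. What we need from this is an $\omega$-tame almost complex structure $J$ with the usual confinement property: compact connected $J$-holomorphic curves of bounded area, with non-empty boundary in a given compact set, all lie in some larger compact set. Such a $J$ exists if $X$ is convex and cylindrical at infinity, or more generally geometrically bounded, and we fix one. A function $H_t : X \to \RR$ generates a Hamiltonian isotopy $\phi_t$ by
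\[
\phi_0 = \id_X, \qquad \dot\phi_t = V_t \circ \phi_t, \qquad \omega(V_t, {-}) = -\rmd H_t.
\]

Fix a closed, oriented Lagrangian $L \subset X$ which is \emph{relatively exact}, so that every disc with boundary on $L$ has zero $\omega$-area. Write $\Ham(X, L)$ for the group of time-one maps $\phi = \phi_1$ with $\phi(L) = L$. This note gives a direct proof of the main result of \cite{Smith}.

\begin{theorem}[Smith]
Every $\phi \in \Ham(X, L)$ preserves the orientation of $L$.
\end{theorem}

\begin{example}
The non-spin manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$ has homology groups $\ZZ, 0, \ZZ/2, 0, 0, \ZZ$. So if $L$ has this homotopy type then each $\phi \in \Ham(X, L)$ induces the identity on $\rH_*(L; \ZZ)$.
\end{example}

\begin{remark}
Neither compactness nor relative exactness of $L$ can be dropped, as Smith points out using a line in $\RR^2$ and a great circle in $S^2$. Below, these hypotheses serve to make Gromov compactness available and to force $J$-holomorphic discs and spheres in $X$ to be constant.
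\end{remark}

The study of the action of $\Ham(X, L)$ on homology goes back to M.-L.~Yau \cite{Yau}. For relatively exact $L$, Hu--Lalonde--Leclercq \cite{HLL} proved that it is trivial over $\ZZ/2$, and also over $\ZZ$ for maps preserving a relative spin structure. Porcelli \cite{Porcelli} weakened the latter assumption, by a gluing-free argument with discs satisfying moving boundary conditions, but still needed a hypothesis to orient his moduli spaces. Smith's theorem has no such hypothesis. He observes that an orientation-reversing $\phi$ would yield an invertible element of odd degree in $\rH^*(L; \ZZ/2)$. This deduction is brief, but it rests on graded Floer cohomology, its associative and unital product, the composition law for continuation elements, and the ring isomorphism $\HF^*(L, L) \cong \rH^*(L)$. These are built from index theory, transversality, compactness and gluing, applied to a succession of moduli spaces.

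Our simplification is to remove that whole layer. We use only the index formula, the Sard--Smale theorem and Gromov compactness, for discs without punctures. Starting from the constant disc at $x \in L$, we deform the boundary condition until the disc breaks in two, with one piece running around the loop $\phi_t(L)$ and the other running around it backwards. The deformation is arranged so that the break happens \emph{at $x$}. Both pieces then pass through $x$, so generically neither has negative Maslov index. Their indices sum to zero and hence both vanish, which gives the theorem. Broken discs are never counted, so they need not be glued.

The techniques have well-known sources. Reading orientation from the parity of an index is Smith's idea. Graphs of perturbed holomorphic discs, and the use of a moduli space which cannot be compact, are due to Gromov \cite{Gromov}, and Hofer \cite{Hofer} used a related gluing-free stretching argument for Lagrangian intersections. Our treatment of Lagrangian loops is modelled on Akveld--Salamon \cite{AS}. The degeneration is a disc version of those used for the composition rule for Seidel elements by McDuff \cite[Section 2.3.2]{McDuff} and Gonz\'alez--Iritani \cite{GI}.

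\begin{proof}[Proof of the theorem]
Let $D \subset \CC$ be the closed unit disc. We use two standard facts.
\begin{enumerate}
\item\label{index} A Cauchy--Riemann operator on a rank $n$ complex bundle over $D$, with totally real boundary condition of Maslov index $\mu$, has Fredholm index $n + \mu$. The boundary condition is an orientable bundle over $\partial D$ if and only if $\mu$ is even \cite[Appendix C]{MS}.
\item\label{compact} Take a sequence of discs, holomorphic for a tame almost complex structure, which lie in a compact set, have boundary on a closed Lagrangian, and represent a fixed relative homology class. A subsequence Gromov converges to a connected tree of holomorphic discs and spheres in the same total class, whose image is the Hausdorff limit of their images \cite{Frauenfelder}. If no subsequence of the parametrised discs converges smoothly, then rescaling near some point of $D$ produces a non-constant holomorphic disc or sphere \cite[Chapter 4]{MS}.
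\end{enumerate}

Let $\phi = \phi_1$ be generated by $H_t$, and fix $x \in L$. Without changing $\phi|_L$ we can make $H_t$ compactly supported, and zero for $t$ near $0$ and $1$. Then $L_t = \phi_t(L)$ is a smooth loop of relatively exact Lagrangians, indexed by $t \in \RR/\ZZ$. It is enough to find a disc $u : D \to X$ with
\begin{equation}
\label{goal}
u(1) = x, \qquad u(e^{2\pi i t}) \in L_t, \qquad \mu(u) = 0,
\end{equation}
where $\mu(u)$ is the Maslov index of the loop of planes $T_{u(e^{2\pi i t})}L_t$ in $u^*TX$. Indeed, orient these planes for $0 \leq t \leq 1$ by pushing forward the orientation of $L$ under $\phi_t$. By \ref{index} the orientations at $t = 0$ and $t = 1$ agree. So the orientation of $L$ agrees with its image under $\phi$ at the arbitrary point $x$.

\medskip\noindent\emph{The set-up.}
For $(z, w) \in (\CC^*)^2$ put $t = \arg(z/w)/2\pi \in \RR/\ZZ$, and define
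\[
W = X \times \CC^2, \qquad N = \{(y, z, w) \in W : |z| = |w| = 1,\ y \in L_t\}, \qquad p = (x, 1, 1) \in N.
\]
Give $W$ the almost complex structure
\[
J_\nu(\xi, \eta) = (J\xi + \nu\eta,\ i\eta),
\]
where $\nu_{(y,z,w)} : \CC^2 \to T_yX$ is a smooth family of antilinear maps. We require $\nu$ to be supported in a fixed compact neighbourhood of $p$ and to vanish where $z = w$. The projection $W \to \CC^2$ is holomorphic, and $J_\nu$ restricts to $J$ on its fibres. Relative exactness therefore gives:
\begin{equation}
\label{fibre}
\text{a $J_\nu$-holomorphic sphere, or disc with boundary on $N$, which lies in a fibre is constant.}
\end{equation}

To apply \ref{compact} we need a symplectic form. Let $\omega_0$ be the standard form on $\CC^2$, let $\chi(z, w)$ be compactly supported in $(\CC^*)^2$ and equal to $1$ near the unit torus, and set
\[
\Omega = \omega + C\omega_0 - \rmd(\chi H_t \, \rmd t).
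\]
Hamilton's equation says that $\omega$ and $\rmd(H_t \, \rmd t)$ agree on $N$, so $\Omega|_N = 0$. For $v = (\xi, \eta)$ we have
\[
\Omega(v, J_\nu v) = \omega(\xi, J\xi) + C|\eta|^2 + O(|\xi||\eta| + |\eta|^2),
\]
where the error is compactly supported and independent of $C$. So for any given $\nu$ and large $C$, the form $\Omega$ is symplectic and tames $J_\nu$. Discs with boundary on $N$ which are $J_\nu$-holomorphic project into $D \times D$, and both $\Omega$ and $J_\nu$ are products outside a compact subset of $X$. By our choice of $J$, those in a fixed homology class thus stay in a compact set, and \ref{compact} applies to them.

\medskip\noindent\emph{The moduli space.}
Identify $D \setminus \{1\}$ with the closed upper half-plane by a M\"obius map, and let $g_r$ be the automorphism of $D$ corresponding to translation by $r \geq 0$. Then $g_0 = \id_D$, the only fixed point of $g_r$ for $r > 0$ is $1$, and $g_r \to 1$ locally uniformly on $D \setminus \{1\}$ as $r \to \infty$. Consider the following discs in $\CC^2$:
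\[
b_r(\zeta) = (\zeta, g_r(\zeta)), \qquad b_+(\zeta) = (\zeta, 1), \qquad b_-(\zeta) = (1, \zeta).
\]
A \emph{lift} of one of these discs $b$ is a $J_\nu$-holomorphic map $U = (u, b) : (D, \partial D) \to (W, N)$ with $U(1) = p$. In terms of $u$, the holomorphic curve equation is
\begin{equation}
\label{CR}
\rmd u \circ i - J \circ \rmd u = \nu \circ \rmd b.
\end{equation}
Let $\mu : \rH_2(W, N) \to \ZZ$ be the Maslov homomorphism of the vertical bundle pair $(TX, TL_t)$. The constraint $u(1) = x$ has codimension $n$, so by \ref{index} the space of lifts of $b$ has expected dimension $\mu(U)$ at $U$.

Along $b_0$ we have $t = 0$ and $\nu = 0$, so by relative exactness its only lift is $U_0 = (x, b_0)$, and $\mu(U_0) = 0$. This lift is regular: the linearisation is the standard $\bar\partial$-operator on maps $(D, \partial D, 1) \to (\CC^n, \RR^n, 0)$, which is an isomorphism. Define
\[
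\cM = \{(r, U) : r \geq 0,\ U \text{ is a lift of } b_r,\ [U] = [U_0] \in \rH_2(W, N)\}.
\]

For generic $\nu$, both $\cM$ and the spaces of lifts of $b_\pm$ are cut out transversely. To see this, note that any lift of $b_\pm$, or of $b_r$ with $r > 0$, sends a small open set in the interior of $D$, close to $1$, into the region near $p$ where $z \neq w$. There $\nu$ is unconstrained. Since $b$ is an embedding, varying $\nu$ changes the right-hand side of \eqref{CR} by an arbitrary $(0,1)$-form supported in this open set. A cokernel element of the universal linearised operator therefore vanishes on this set, and hence everywhere by unique continuation. The Sard--Smale theorem gives the claim, as in \cite[Section 3.2]{MS}.

Fix such a $\nu$. Since a manifold of negative dimension is empty,
\begin{equation}
\label{nonneg}
\mu(U) \geq 0 \text{ for every lift $U$ of $b_+$ or $b_-$.}
\end{equation}
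Moreover $\cM$ is a $1$-manifold with exactly one boundary point, $(0, U_0)$, so it is not compact.

\medskip\noindent\emph{The limit.}
Take a sequence $(r_k, U_k)$ in $\cM$ with no convergent subsequence. Along any subsequence with $r_k$ bounded, the maps $b_{r_k}$ have bounded derivatives, so the bubble provided by \ref{compact} would lie in a fibre, contrary to \eqref{fibre}. Hence $r_k \to \infty$.

Pass to a Gromov limit of the $U_k$. Its image is connected and contains $p$. Since $g_{r_k} \to 1$ locally uniformly away from $1$, this image projects into $(D \times \{1\}) \cup (\{1\} \times D)$. By \eqref{fibre}, each non-constant component has non-constant projection. It is therefore a disc, and projects to $(f, 1)$ or $(1, f)$ for some holomorphic $f : (D, \partial D) \to (D, \partial D)$ of positive degree. The total degree in each coordinate is $1$, as it is for $b_0$. So there are exactly two non-constant components $U_+$ and $U_-$, and after reparametrisation they project to $b_+$ and $b_-$.

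The image of the limit is then $U_+(D) \cup U_-(D)$, so these two discs meet. They can only do so over $(1, 1)$, which means that $U_+(1) = U_-(1)$. This is the only point of the image over $(1, 1)$, so it is $p$. Thus \emph{both} $U_+$ and $U_-$ are lifts. Now
\[
\mu(U_+) + \mu(U_-) = \mu(U_0) = 0,
\]
and \eqref{nonneg} forces $\mu(U_+) = 0$. The $X$-component of $U_+$ is a disc satisfying \eqref{goal}.
\end{proof}

\end{document}
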